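# A short proof of uniqueness, dimension reduction and orbital stability for the partially confined cubic NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Jin proved that, under strong two-dimensional harmonic confinement, the constrained ground state of the three-dimensional focusing cubic NLS converges to the one-dimensional soliton, is unique, and is orbitally stable. We derive all three results, together with existence, from two elementary lemmas. The first is a lower bound obtained by completing a square. The second says that, in suitable coordinates, the problem is uniformly convex on a fixed ball. The proof uses no compactness argument, symmetry theorem, elliptic regularity, or known result on uniqueness or nondegeneracy of the soliton. It also improves the convergence rate in the energy space from $\omega^{-1/2}$ to the sharp rate $\omega^{-1}$.

## 1. Introduction

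Write $x=(y,z)\in\mathbb R^2\times\mathbb R$, $H=-\Delta_y+|y|^2$ and $\Phi(y)=\pi^{-1/2}e^{-|y|^2/2}$. Unlabelled norms are $L^2$ norms. We consider
$$
i\partial_tu=\omega(H-2)u-u_{zz}-|u|^2u \tag{1}
$$
in $\Sigma=\{u\in H^1(\mathbb R^3;\mathbb C):yu\in L^2\}$. Put
$$
D(u)=\|\nabla_yu\|^2+\|yu\|^2-2\|u\|^2 ,
$$
so that the norm of $\Sigma$ is
$$
\|u\|_\Sigma^2=\|u\|^2+\|\nabla u\|^2+\|yu\|^2=3\|u\|^2+\|u_z\|^2+D(u).
$$
The problem studied in [HJ] is to minimize
$$
E_\omega(u)=\frac\omega2D(u)+\frac12\|u_z\|^2-\frac14\|u\|_{L^4}^4
$$
over the *admissible* functions, namely those $u\in\Sigma$ with $\|u\|^2=m$ and $D(u)\le\sqrt\omega$. The one-dimensional ground state of mass $m$ and its Lagrange multiplier are
$$
Q_\infty(z)=2\sqrt\pi\,k\operatorname{sech}(kz),\qquad \mu_\infty=k^2,\qquad\text{where } k=\frac m{8\pi}.
$$

**Theorem.** *There is an absolute constant $K$ such that, for all $m>0$ and $\omega\ge Km^2$, there is an admissible $Q_\omega\ge0$, radial in $y$ and even in $z$, with the following properties. Here*
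$$
\mathcal O=\{e^{i\theta}Q_\omega(y,z-z_0):\theta,z_0\in\mathbb R\},
$$
*distances are taken in $\Sigma$, and $c,C>0$ depend only on $m$.*

**(a) Existence and uniqueness.** *The set of minimizers is exactly $\mathcal O$. Moreover, every admissible $u$ satisfies*
$$
E_\omega(u)-E_\omega(Q_\omega)\ge c\operatorname{dist}(u,\mathcal O)^2. \tag{2}
$$

**(b) Dimension reduction.** *$Q_\omega$ solves $\omega(H-2)Q_\omega-\partial_z^2Q_\omega-Q_\omega^3=-\mu_\omega Q_\omega$, and*
$$
\frac c\omega\le\|Q_\omega-Q_\infty\Phi\|_\Sigma\le\frac C\omega,\qquad |\mu_\omega-\mu_\infty|\le\frac C\omega .
$$

**(c) Orbital stability.** *For every $\varepsilon>0$ there is $\sigma>0$ such that, if $\|u_0-Q_\omega\|_\Sigma\le\sigma$, then the solution of (1) with data $u_0$ is global and $\operatorname{dist}(u(t),\mathcal O)\le\varepsilon$ for all $t\in\mathbb R$.*

By (a), $Q_\omega$ is the only nonnegative minimizer that is even in $z$. It is therefore the function called $Q_\omega$ in [HJ].

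### Previous results

Bellazzini, Boussaïd, Jeanjean and Visciglia [BBJV] proved existence and symmetry of minimizers, and stability of the set of minimizers, in a slightly different formulation.

The three main theorems of Hong and Jin [HJ], each stated for sufficiently large $\omega$, are the uniqueness in (a), the stability (c), and the upper bounds in (b) with $\omega^{-1/2}$ for the $\Sigma$-norm. Their proof starts from the symmetric minimizers of [BBJV]. It uses an elliptic bootstrap, Pohozaev identities, compactness of one-dimensional minimizing sequences, and the uniqueness, nondegeneracy and coercivity results of [K, W]. The coercivity is then transferred to the operator linearized at $Q_\omega$.

Two later works treat this regime at fixed frequency.

- Song and Hajaiej [SH] cover general powers. They use the Nehari manifold, concentration compactness, moving planes and nondegeneracy of the limiting soliton.
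- Zhong [Z] covers all positive solutions, in general dimensions and for general nonlinearities. The proof uses the symmetry and Liouville theorems of [CWZZ], a Lyapunov–Schmidt reduction at the nondegenerate soliton, and the Grillakis–Shatah–Strauss criterion.

### What is new

The main contribution is the proof, which needs none of this machinery. The works above analyse a family of solutions and pass to a limit. We instead estimate one explicit functional that does not depend on $\omega$. The confinement adds a nonnegative quadratic form to it, which can only improve convexity.

The theorem also strengthens [HJ] in two ways. It gives inequality (2) on the whole admissible set, uniformly in $\omega$, and it gives the sharp rate in (b). The argument uses the cubic nonlinearity and the single free direction, so it does not replace the more general results of [SH, Z].

The individual devices are classical. A Bogomol'nyi formulation of the one-dimensional cubic NLS appears in [OR], and the cumulative mass is used for sharp one-dimensional inequalities in [BL]. Lemma 2 uses the Finsler–Debreu argument from the theory of penalty methods [D]. The passage from (a) to (c) is the usual energy argument, as in [CL].

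### Facts used without proof

1. $H\Phi=2\Phi$, and $H\ge4$ on $\Phi^\perp\subset L^2(\mathbb R^2)$. Let $P$ be the projection onto $\Phi$ in the variable $y$. It commutes with $\partial_z$, and
$$
D(Pu)=0,\qquad D(u)=D(u-Pu)\ge2\|u-Pu\|^2. \tag{3}
$$
2. The embedding $H^1(\mathbb R^3)\subset L^4$, and Ladyzhenskaya's inequality $\|w\|_{L^4}^4\le C\|w\|^2\|\nabla w\|^2$ on $\mathbb R^2$.
3. For (c) only, the local Cauchy theory [C, §9.2]. Each $u_0\in\Sigma$ gives a unique maximal solution of (1), continuous in $\Sigma$. It conserves mass and energy, and it is global if its $\Sigma$-norm stays bounded.

## 2. Coordinates

**Scaling.** Substitute $2\sqrt\pi\,k\,u(y,kz)$ for $u$, and put $\Omega=\omega/k^2$. This changes $\Sigma$-norms by factors bounded above and below in terms of $m$. The energy becomes $2\pi k^3(\mathcal E(u)-\frac23)$, where
$$
\mathcal E(u)=\Omega D(u)+\|u_z\|^2-2\pi\|u\|_{L^4}^4+\tfrac23 .
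$$
Admissibility becomes $\|u\|^2=2$ and $D(u)\le\sqrt\Omega/(4\pi)$. The condition $\omega\ge Km^2$ says that $\Omega$ exceeds an absolute constant. In the scaled problem, $c$ and $C$ denote positive absolute constants that may change from line to line.

Put $q=\operatorname{sech}z$ and $T=\tanh z$. The function $Q_\infty\Phi$ becomes $S=q\Phi$. Since $\int\Phi^4=1/(2\pi)$,
$$
S_z+TS=0,\qquad \|S\|^2=2,\qquad \|S_z\|^2=\tfrac23,\qquad 2\pi\|S\|_{L^4}^4=\tfrac43,\qquad \mathcal E(S)=0 .
$$

**Removing the symmetries and the mass constraint.** Let
$$
p(u)=-\frac12\int\operatorname{sgn}(z)|u|^2\,dx .
$$
Call a function $u$ of mass $2$ *normalized* if $p(u)=0$ and $\int uS\ge0$. Every $u$ of mass $2$ can be normalized: translate it so that half its mass lies in $\{z<0\}$, then multiply by a phase.

Let $Y=\{r\in\Sigma:\int rS=0\}$, regarded as a real Hilbert space with the norm of $\Sigma$. Every normalized function has the form
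$$
u(r)=\lambda(r)S+r,\qquad \lambda(r)=\sqrt{1-\|r\|^2/2},\qquad r\in Y,\quad \|r\|^2\le2 .
$$
We handle the condition $p=0$ by a penalty, and define
$$
f_\Omega(r)=\mathcal E(u(r))+p(u(r))^2 .
$$
By (3), $D(u(r))=D(r)$. Hence
$$
f_\Omega=f_0+\Omega D,\qquad f_\Omega(0)=0, \tag{4}
$$
where $f_0$ does not depend on $\Omega$. Both $\mathcal E$ and $p$ are continuous real polynomials on $\Sigma$. So $f_0$ is smooth, with bounded derivatives of each order, on the unit ball of $Y$, where $\lambda\ge\frac12$.

## 3. A lower bound

**Lemma 1.** *For all $r\in Y$ with $\|r\|^2\le2$,*
$$
f_0(r)\ge c\|r\|_\Sigma^2-C\big(D(r)^{1/2}+D(r)^2\big).
$$

In particular, taking $D(r)=0$ shows that $Q_\infty$ is indeed the one-dimensional minimizer, unique up to symmetries.

We will use the following estimate twice. Suppose $v'+Wv=g$ on $\mathbb R$, where $W$ is real and continuous and $z(W-T)\ge0$. For $t$ between $0$ and $z$,
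$$
e^{-\int_t^zW}\le\frac{\cosh t}{\cosh z}\le2e^{-|z-t|}.
$$
Variation of constants and Young's convolution inequality therefore give
$$
\big\|v-v(0)e^{-\int_0^zW}\big\|_{L^s}\le4\|g\|_{L^s},\qquad s=2,\infty. \tag{5}
$$

*Proof of Lemma 1.* Write $u=u(r)$, $p=p(u)$ and $D=D(r)$. Define
$$
\rho(z)=\int|u|^2\,dy,\qquad F(z)=-1+\int_{-\infty}^z\rho,\qquad b=\|u_z+Fu\| .
$$
Then $\rho\in W^{1,1}(\mathbb R)$ with $\rho'=2\operatorname{Re}\int\bar uu_z\,dy$, so $\rho$ vanishes at $\pm\infty$. The function $F$ is nondecreasing, $F(\pm\infty)=\pm1$, and $F(0)=p$.

*Step 1: completing the square.* Expanding and integrating by parts,
$$
b^2=\|u_z\|^2+\int F\rho'+\int F^2F'=\|u_z\|^2-\int\rho^2+\frac23 .
$$
Therefore
$$
f_0(r)=b^2+p^2-R,\qquad\text{where } R=2\pi\|u\|_{L^4}^4-\int\rho^2. \tag{6}
$$

*Step 2: $F$ is close to $T$.* The function $\eta=\rho+F^2-1$ vanishes at $-\infty$, and
$$
\eta'=2\operatorname{Re}\int\bar u\,(u_z+Fu)\,dy .
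$$
By Cauchy–Schwarz, $|\eta|\le2\sqrt2\,b\le3b$. In particular,
$$
\rho\le1+3b. \tag{7}
$$
Since $T'+T^2-1=0$, the difference $G=F-T$ satisfies $G'+(F+T)G=\eta$. Write this as
$$
G'+(T+F-p)G=\eta-pG,\qquad G(0)=p .
$$
Here $z(F-p)\ge0$ and $|G|\le2$. So (5) with $s=\infty$ gives $\|G\|_{L^\infty}\le C(b+|p|)$.

*Step 3: $u$ is close to $S$.* Put $g=r_z+Tr$. Since $S_z+TS=0$, we have $g=(u_z+Fu)-Gu$. Hence $\|g\|\le C(b+|p|)$.

Write $Pr=\phi(z)\Phi(y)$. Then $(\phi'+T\phi)\Phi=Pg$, and $\phi\perp q$ because $r\in Y$. Using this orthogonality and then (5) with $W=T$ and $s=2$, we get
$$
\|\phi\|\le\|\phi-\phi(0)q\|\le4\|g\| .
$$
Also $\|r\|^2\le\|\phi\|^2+D/2$ by (3), and $\|r_z\|\le\|g\|+\|r\|$. Thus
$$
\|r\|_\Sigma^2\le C(b^2+p^2+D). \tag{8}
$$

*Step 4: the remainder.* For almost every $z$, write $u(\cdot,z)=a\Phi+w$ with $w\perp\Phi$. Taking norms in $y$ only, put
$$
d(z)=\|\nabla_yw\|^2+\|yw\|^2-2\|w\|^2,\qquad\text{so that }\int d(z)\,dz=D .
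$$
We have $|a|^2+\|w\|^2=\rho$ and $2\|w\|^2\le d$. Hence $\|\nabla_yw\|^2\le2d$, and Ladyzhenskaya's inequality gives $\|w\|_{L^4_y}^4\le C\min(\rho,d)\,d$. Since $2\pi\int\Phi^4=1$,
$$
\begin{aligned}
2\pi\int|u|^4dy&\le\big(\rho^{1/2}+C\|w\|_{L^4_y}\big)^4\\
&\le\rho^2+C\big(\rho^{3/2}\|w\|_{L^4_y}+\|w\|_{L^4_y}^4\big)
\le\rho^2+C\rho\big(\sqrt{\rho d}+d\big).
\end{aligned}
$$
Integrate in $z$, and use (7), Cauchy–Schwarz and $D\le D^{1/2}+D^2$. This gives
$$
R\le C(1+b)(D^{1/2}+D)\le\tfrac12b^2+C(D^{1/2}+D^2).
$$
Together with (6) and (8), this proves the lemma. ∎

## 4. Convexity on a fixed ball

**Lemma 2.** *There are absolute constants $\Omega_1,\kappa>0$ and $\delta\in(0,1)$ such that, for all $\Omega\ge\Omega_1$ and all $r$ in $\mathcal B=\{r\in Y:\|r\|_\Sigma\le\delta\}$,*
$$
f_\Omega''(r)[h,h]\ge2\kappa\|h\|_\Sigma^2\qquad(h\in Y).
$$

*Proof.* Let $A(h)=\frac12f_0''(0)[h,h]$. From $u(th)=S+th-\frac14t^2\|h\|^2S+O(t^4)$ we find $A(h)=\|h_z\|^2+\beta(h)$, where
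$$
\beta(h)=\|h\|^2-4\pi\int S^2\big(|h|^2+2(\operatorname{Re}h)^2\big)+\Big(\int\operatorname{sgn}(z)\,S\operatorname{Re}h\Big)^2 .
$$
We only need that the quadratic form $\beta$ is bounded on $L^2$.

Split $h=h_0+h_1$ with $h_0=Ph$. Both parts lie in $Y$ because $PS=S$. Since $D(h_0)=0$, Lemma 1 gives $f_0(th_0)\ge ct^2\|h_0\|_\Sigma^2$ for small $t$ of either sign. As $f_0(0)=0$, it follows that $A(h_0)\ge c\|h_0\|_\Sigma^2$. Since $\partial_zh_0\perp\partial_zh_1$,
$$
\begin{aligned}
A(h)&\ge A(h_0)+\|\partial_zh_1\|^2-C\|h_0\|\|h_1\|-C\|h_1\|^2\\
&\ge c\|h_0\|_\Sigma^2+\|\partial_zh_1\|^2-C\|h_1\|^2 .
\end{aligned}
$$
Now $D(h)=D(h_1)\ge2\|h_1\|^2$. So we can fix $\Omega_1$ and $\kappa>0$ such that $A(h)+\Omega_1D(h)\ge2\kappa\|h\|_\Sigma^2$, that is, $f_{\Omega_1}''(0)\ge4\kappa$.

By continuity, $f_{\Omega_1}''\ge2\kappa$ on some ball $\mathcal B$. By (4), increasing $\Omega$ adds a nonnegative quadratic form, so the same ball works for every $\Omega\ge\Omega_1$. ∎

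## 5. Proof of the theorem

With $\delta$ and $\kappa$ fixed, take $\Omega\ge\Omega_1$ larger than a suitable absolute constant. For $r\in\mathcal B$ we then have $D(r)\le1<\sqrt\Omega/(4\pi)$, so $u(r)$ is admissible.

### (a) Existence and uniqueness

If $u(r)$ is admissible, then $D=D(r)\le\sqrt\Omega$. For large $\Omega$, the error terms in Lemma 1 satisfy
$$
CD^2\le\frac\Omega2D,\qquad CD^{1/2}\le\frac\Omega2D+\frac{C^2}{2\Omega}.
$$
Thus $f_\Omega(r)\ge c\|r\|_\Sigma^2-C/\Omega$. Since $\delta$ is fixed and $\Omega$ is large,
$$
f_\Omega(r)\ge c\|r\|_\Sigma^2\qquad\text{if $u(r)$ is admissible and }\|r\|_\Sigma\ge\delta. \tag{9}
$$

For $r,s\in\mathcal B$, Lemma 2 gives
$$
f_\Omega(r)+f_\Omega(s)-2f_\Omega\Big(\frac{r+s}2\Big)\ge\frac\kappa2\|r-s\|_\Sigma^2 .
$$
So a minimizing sequence for $f_\Omega$ on $\mathcal B$ is Cauchy, and it converges to a minimizer $r_*$. Since $f_\Omega(r_*)\le f_\Omega(0)=0$, (9) shows that $r_*$ is an interior point. Hence $f_\Omega'(r_*)=0$.

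It follows that
$$
f_\Omega(r)-f_\Omega(r_*)\ge c\|r-r_*\|_\Sigma^2\qquad\text{whenever $u(r)$ is admissible.} \tag{10}
$$
Indeed, inside $\mathcal B$ this is Taylor's formula with Lemma 2. Outside $\mathcal B$ it follows from (9), since $f_\Omega(r_*)\le0$ and $\|r-r_*\|_\Sigma\le2\|r\|_\Sigma$.

Set $Q=u(r_*)$. As $\lambda(r_*)\ge\frac12$,
$$
|\lambda(r)-\lambda(r_*)|\le2\,|\lambda(r)^2-\lambda(r_*)^2|\le C\|r-r_*\| ,
$$
so $\|u(r)-Q\|_\Sigma\le C\|r-r_*\|_\Sigma$. For a normalized $u=u(r)$ we have $f_\Omega(r)=\mathcal E(u)$. Thus (10) gives
$$
\mathcal E(u)\ge\mathcal E(Q)+p(Q)^2+c\|u-Q\|_\Sigma^2\qquad\text{for all normalized admissible }u. \tag{11}
$$

Every admissible function can be normalized by a translation and a phase. These operations preserve admissibility, $\mathcal E$ and the $\Sigma$-norm. So (11) proves (2) for $Q_\omega=2\sqrt\pi\,k\,Q(y,kz)$. It also shows that every normalized minimizer equals $Q$, so the set of minimizers is exactly the orbit of $Q$.

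For the symmetry, apply (11) to a normalization of $Q$ to get $p(Q)=0$. The functions $|Q|$ and $Q(Oy,\pm z)$, with $O$ an orthogonal $2\times2$ matrix, are then normalized and admissible. Their energy is at most $\mathcal E(Q)$, because taking the modulus does not increase the size of any partial derivative. By (11) they all equal $Q$. Thus $Q$ is nonnegative, radial in $y$ and even in $z$.

### (b) Dimension reduction

Since $q''=q-2q^3$, for $h\in Y$ we have
$$
f_0'(0)h=2\operatorname{Re}\int(-S_{zz}-4\pi S^3)\,h=-2\operatorname{Re}\int q^3\psi\,h,\qquad \psi=4\pi\Phi^3-2\Phi .
$$
The function $\psi$ is nonzero and orthogonal to $\Phi$. By the spectral gap there is a real $\chi\perp\Phi$ in the domain of $H$ with $(H-2)\chi=\psi$. Then $\xi=q^3\chi$ lies in $Y$, and
$$
D'(\xi)=-f_0'(0).
$$
In particular $f_0'(0)\ne0$, because $D'(\xi)\xi=2D(\xi)>0$.

For large $\Omega$ the point $\xi/\Omega$ lies in $\mathcal B$. It is almost critical, since by (4)
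$$
f_\Omega'(\xi/\Omega)=f_0'(\xi/\Omega)-f_0'(0)=O(\Omega^{-1})\quad\text{in }Y^* .
$$
Lemma 2 and $f_\Omega'(r_*)=0$ now give
$$
2\kappa\|\xi/\Omega-r_*\|_\Sigma^2\le f_\Omega'(\xi/\Omega)\,(\xi/\Omega-r_*)\le\frac C\Omega\|\xi/\Omega-r_*\|_\Sigma .
$$
Hence $\|r_*\|_\Sigma\le C/\Omega$. In the other direction,
$$
0<\|f_0'(0)\|_{Y^*}=\|f_\Omega'(0)-f_\Omega'(r_*)\|_{Y^*}\le C\Omega\|r_*\|_\Sigma .
$$
Since $Q-S=r_*+O(\|r_*\|^2)$ in $\Sigma$, we conclude that
$$
c/\Omega\le\|Q-S\|_\Sigma\le C/\Omega. \tag{12}
$$

The constraint on $D$ is strict at $Q$. So there is a Lagrange multiplier $\nu\in\mathbb R$ with
$$
\Omega(H-2)Q-Q_{zz}-4\pi Q^3=-\nu Q\quad\text{in }\Sigma^* .
$$
Test this against $S$. The term containing $\Omega$ vanishes, leaving
$$
\nu\int QS=4\pi\int Q^3S-\int Q_zS_z .
$$
By (12), $\int QS=2+O(\Omega^{-1})$, and the right side is $\frac83-\frac23+O(\Omega^{-1})$. Hence $\nu=1+O(\Omega^{-1})$. Undoing the scaling gives (b), with $\mu_\omega=k^2\nu$.

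### (c) Orbital stability

Return to the original variables and fix $m$ and $\omega$. Implied constants may now depend on both. Since $D(Q_\omega)<\sqrt\omega$, we may assume that $\varepsilon\le1$ is so small that $D(v)\le\sqrt\omega$ whenever $\operatorname{dist}(v,\mathcal O)\le2\varepsilon$.

Let $\|u_0-Q_\omega\|_\Sigma\le\sigma<\varepsilon$ with $\sigma$ small, and put $\alpha=\sqrt m/\|u_0\|=1+O(\sigma)$. Consider any time $t$ at which $\operatorname{dist}(u(t),\mathcal O)\le\varepsilon$. Then $\|u(t)\|_\Sigma\le\|Q_\omega\|_\Sigma+1$, so $\|\alpha u(t)-u(t)\|_\Sigma=O(\sigma)$. By conservation of mass and the choice of $\varepsilon$, the function $\alpha u(t)$ is admissible.

The energy is conserved and is Lipschitz on bounded subsets of $\Sigma$. Therefore
$$
E_\omega(\alpha u(t))=E_\omega(u_0)+O(\sigma)=E_\omega(Q_\omega)+O(\sigma).
$$
By (2), $\operatorname{dist}(u(t),\mathcal O)=O(\sqrt\sigma)$, with a constant independent of $t$. For small $\sigma$ this is at most $\varepsilon/2$.

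By continuity in time, the distance never reaches $\varepsilon$. The solution is therefore bounded in $\Sigma$, and hence global. ∎
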